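# A short proof that the spectral radius of an i.i.d. matrix converges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bordenave, Chafaï and García-Zelada proved that the spectral radius of an $n\times n$ matrix with i.i.d. centered entries of variance one is asymptotic to $\sqrt n$ in probability. We give an elementary proof. The upper bound takes about a page: we cut every walk at its first self-intersection and estimate a second and a fourth moment. We also prove the lower bound directly, so the circular law is not needed.

## 1. Introduction

Let $a$ be a complex random variable with $\mathbb Ea=0$ and $\mathbb E|a|^2=1$. Let $a_{ij}$ be independent copies of $a$, and put
$$X=n^{-1/2}(a_{ij})_{1\le i,j\le n}.$$
Write $\rho(X)$ for the largest modulus of an eigenvalue of $X$.

**Theorem** ([3, Theorem 1.1]). *As $n\to\infty$, $\rho(X)\to1$ in probability.*

### Previous results

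Geman [6] proved the upper bound under growth conditions on all moments, and Bai and Yin [1] under a finite fourth moment. Bordenave, Caputo, Chafaï and Tikhomirov [2] treated symmetric laws with $2+\varepsilon$ moments and conjectured the theorem.

To my knowledge, the simplest proof at full strength is still the original one [3]. It shows that $\det(1-zX)$ is tight as a random holomorphic function on the unit disc. It then proves a joint central limit theorem for traces of powers, identifies the limiting function, and observes that this function has no zeros. Hachem and Louvaris [7] extend the method to variance profiles. Mohanty and Rajaraman [10] give a short argument from Jensen's formula, but it yields $\mathbb E\rho^2=O(1)$ and $O(1)$ outliers, and not the sharp limit.

The lower bound in [3] is quoted from the circular law of Tao and Vu [12]. Han and Song [8] have a new approach to the circular law, under a condition that excludes atoms. Bordenave and Zhu [4] propose obtaining lower bounds directly from $|\operatorname{Tr}X^k|\le n\rho(X)^k$. They carry this out for the directed configuration model, using a central limit theorem for traces of high powers.

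### What is new

The contribution is a new proof of each half of the theorem.

* **Section 2 replaces the entire argument of [3].** It uses one matrix identity and two moment estimates. It needs no determinants, complex analysis, tightness in a function space or central limit theorem. If the circular law is granted, as it is in [3], the proof ends there.
* **Section 3 replaces the circular law.** It proves the lower bound under the same second-moment assumption, without Hermitization or least singular value estimates. Its only outside input is Erdős's Littlewood–Offord lemma.

The limit law of the characteristic polynomial, which is the tool of [3], is neither used nor reproved.

Several ingredients have precedents. Cutting a walk at its first repeated vertex is classical, as in combinatorial proofs of the Cayley–Hamilton theorem [11]. Matrices of self-avoiding paths appear in Massoulié's work [9]. Orthogonality of monomials, combined with truncation at a fixed level, is used in [3] for the coefficients of the determinant. The reduction of the lower bound to a trace is that of [4].

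**Notation.** We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_F$ for the Frobenius norm. For $M>0$, let
$$b=a\mathbf 1_{|a|\le M}-\mathbb E[a\mathbf 1_{|a|\le M}],\qquad \delta_M=\|a-b\|_{L^2}.$$
Then $\mathbb Eb=0$, $\mathbb E|b|^2\le1$ and $|b|\le2M$. Also $\delta_M\to0$ as $M\to\infty$.

## 2. The upper bound

A *walk* of length $k$ is a sequence $\gamma=(i_0,\dots,i_k)$ in $\{1,\dots,n\}$. Its edges are the ordered pairs $(i_0,i_1),\dots,(i_{k-1},i_k)$, with loops allowed. For a matrix $W=(w_{ij})$, put $w_\gamma=w_{i_0i_1}\cdots w_{i_{k-1}i_k}$.

The walk is a *path* if its vertices are distinct. It is a *lasso* if $i_0,\dots,i_{k-1}$ are distinct and $i_k$ is one of them. A lasso of length $k$ has $k$ vertices and exactly one edge leaving each. Hence its edges are distinct, and it is determined by its starting point and its edge set. There are at most $kn^k$ lassos of length $k$.

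Let $S_k(W)_{ij}$ be the sum of $w_\gamma$ over paths of length $k$ from $i$ to $j$, with $S_0(W)=I$. Let $L_k(W)_{ij}$ be the same sum over lassos. Every walk either is a path or begins with exactly one lasso. Therefore
$$W^k=S_k(W)+\sum_{j=1}^kL_j(W)\,W^{k-j}.\tag{1}$$

There are no paths of length $n$. So if $Wv=\lambda v$ with $v\neq0$ and $\lambda\ne0$, then (1) with $k=n$ gives $v=\sum_{j=1}^n\lambda^{-j}L_j(W)v$. Taking norms, for every $t>0$,
$$\rho(W)\ge t\quad\Longrightarrow\quad\Lambda_t(W):=\sum_{k=1}^nt^{-k}\|L_k(W)\|\ge1.\tag{2}$$

**Lemma 1.** *We have $\mathbb E\|L_k(X)\|\le\sqrt k$ for all $k$ and $n$. For each fixed $k$, $\mathbb E\|L_k(X)\|\to0$ as $n\to\infty$.*

*Proof.* Let $B=n^{-1/2}(b_{ij})$, where $b_{ij}$ is the centered truncation of $a_{ij}$ defined above.

*Second moment.* If $\gamma\ne\gamma'$ are lassos with the same starting point, some edge occurs in exactly one of them. Hence each of $a_\gamma,b_\gamma$ is orthogonal in $L^2$ to each of $a_{\gamma'},b_{\gamma'}$. For a lasso of length $k$ we have $\|a_\gamma\|_{L^2}=1$, and replacing one factor at a time gives $\|a_\gamma-b_\gamma\|_{L^2}\le k\delta_M$. Summing over at most $kn^k$ lassos,
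$$\mathbb E\|L_k(X)\|_F^2\le k,\qquad\mathbb E\|L_k(X)-L_k(B)\|_F^2\le k^3\delta_M^2.\tag{3}$$
This proves the first assertion.

*Fourth moment.* With $L=L_k(B)$,
$$\mathbb E\|L\|^4\le\mathbb E\operatorname{Tr}(LL^*LL^*)=n^{-2k}\sum\mathbb E\big[b_{\gamma_1}\overline{b_{\gamma_2}}\,b_{\gamma_3}\overline{b_{\gamma_4}}\big].$$
The sum is over all $i,i',j,j'$ and all lassos of length $k$
$$\gamma_1:i\to j,\qquad\gamma_2:i'\to j,\qquad\gamma_3:i'\to j',\qquad\gamma_4:i\to j'.$$
In a nonzero term, every edge that occurs lies in at least two of the four lassos. The same is then true of every vertex.

We claim that some vertex lies in at least three. Suppose not. If a vertex lies in $\gamma_1$ and $\gamma_4$, then the edge of $\gamma_1$ leaving it can be shared only with $\gamma_4$. So the next vertex of $\gamma_1$ also lies in $\gamma_4$. Starting at $i$ and following $\gamma_1$, we find that $j$ lies in $\gamma_4$. But $j$ also lies in $\gamma_1$ and $\gamma_2$, a contradiction.

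The four lassos have $4k$ vertices counted with multiplicity, so they have at most $2k-1$ distinct vertices. Thus there are $O_k(n^{2k-1})$ nonzero terms, each of modulus at most $(2M)^{4k}$. It follows that $\mathbb E\|L_k(B)\|^4=O_{k,M}(1/n)$.

By (3), $\limsup_n\mathbb E\|L_k(X)\|\le k^{3/2}\delta_M$. Now let $M\to\infty$. ∎

Fix $t>1$. Since $\sum_k t^{-k}\sqrt k<\infty$, we obtain from (2), Markov's inequality, Lemma 1 and dominated convergence that
$$\mathbb P(\rho(X)\ge t)\le\mathbb E\Lambda_t(X)=\sum_{k=1}^nt^{-k}\,\mathbb E\|L_k(X)\|\longrightarrow0.\tag{4}$$
This is the upper bound.

The circular law [12] states that the empirical eigenvalue distribution of $X$ converges almost surely to the uniform law on the unit disc. It implies $\mathbb P(\rho(X)\le r)\to0$ for $r<1$, which completes the proof exactly as in [3]. The next section removes this dependence.

## 3. The lower bound without the circular law

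We prove the following statement.

**Proposition 2.** *Fix $D\ge1$ and let $K=\lceil D\log n\rceil$. Then $\mathbb P\big(|\operatorname{Tr}X^{K+1}|\ge1/n\big)\to1$.*

Since $|\operatorname{Tr}X^{K+1}|\le n\rho(X)^{K+1}$, it gives $\rho(X)\ge n^{-2/(K+1)}\ge e^{-2/D}$ with probability tending to one. As $D$ is arbitrary, this and (4) prove the theorem.

The plan is to show that the trace is almost an affine function of the first row, and that this affine function is not concentrated.

### 3.1. Two standard facts about independent sums

Let $\mathbf a=(a_1,\dots,a_n)$ be a row of independent copies of $a$.

**Fact A.** *For every $\sigma<1$ there is $T<\infty$, independent of $n$, such that $\mathbb E\min(\|\mathbf aU\|^2,T)\ge\sigma$ for every deterministic matrix $U$ with $n$ rows and $\|U\|_F=1$.*

*Proof.* Let $f=\|\mathbf aU\|$ and $g=\|\mathbf bU\|$, where $\mathbf b$ is the truncated row. Then $\|f\|_{L^2}=1$ and $\|f-g\|_{L^2}\le\delta_M$. Expanding and pairing indices gives
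$$\mathbb Eg^4\le(2M)^4\big(\|U\|_F^4+2\|UU^*\|_F^2\big)\le3(2M)^4.$$
Since $f\le\min(f,\sqrt T)+|f-g|+g^2/\sqrt T$, we get
$$\|\min(f,\sqrt T)\|_{L^2}\ge1-\delta_M-(2M)^2\sqrt{3/T}.$$
Choose $M$ large, and then $T$ large. ∎

**Fact B** (Littlewood–Offord inequality). *Suppose $N\ge1$ coordinates of $v\in\mathbb C^n$ have modulus greater than $\theta>0$. Then, for $h\ge\theta$,*
$$\sup_{z\in\mathbb C}\mathbb P(|\mathbf av-z|\le h)\le\frac{Ch}{\theta\sqrt N},$$
*where $C$ depends only on the law of $a$.*

*Proof.* We use Erdős's lemma [5]: if $u_1,\dots,u_m$ are real with $|u_l|\ge r>0$ and the signs are independent and uniform, then $\sum\pm u_l$ lies in any given open interval of length $2r$ with probability at most $m^{-1/2}$.

Realize $a_l$ as $\frac12(a_l'+a_l'')\pm\frac12(a_l'-a_l'')$, with independent copies $a_l',a_l''$ and independent signs. Since $a$ is not constant, there is $p>0$ with $\mathbb P(|a_l'-a_l''|\ge4p)\ge4p$. By Chebyshev's inequality, outside an event of probability $O(1/N)$, at least $2pN$ of the numbers $u_l=\frac12(a_l'-a_l'')v(l)$ have modulus at least $2p\theta$.

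Then at least $pN$ of them satisfy $|\Re u_l|\ge p\theta$, or at least $pN$ satisfy $|\Im u_l|\ge p\theta$. Condition on everything except the corresponding signs. Apply Erdős's lemma to the real or imaginary part, covering an interval of length $2h$ by $O(h/\theta)$ open intervals of length $2p\theta$. ∎

### 3.2. Proof of Proposition 2

Let $x_1,x_2$ be the first two rows of $X$. Set them to zero one after the other:
$$Y=X-e_1x_1,\qquad Z=Y-e_2x_2.$$
Then $x_1$ is independent of $Y$, and $x_2$ is independent of $Z$. Put
$$v_k=Y^ke_1,\qquad v_k'=Z^ke_1.$$
Write $\zeta\prec n^\alpha$ if $\mathbb P(|\zeta|>n^{\alpha+\varepsilon})\to0$ for every $\varepsilon>0$. This notation absorbs fixed powers of $K$. Unless stated otherwise, maxima are over $0\le k\le K$ and $i\in\{1,2\}$.

**Step 1. Powers grow slowly.** We show that
$$\beta:=\max_{k,i}\|Z^ke_i\|\prec1.$$

Fix $t>1$. A lasso with nonzero weight in $Z$ avoids the vertices $1$ and $2$. So (4) in dimension $n-2$ shows that $\Lambda_t(Z)\le\frac12$ with probability tending to one. On this event, (1) gives
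$$\max_kt^{-k}\|Z^ke_i\|\le\sum_{k\ge0}t^{-k}\|S_k(Z)e_i\|+\frac12\max_kt^{-k}\|Z^ke_i\|.$$
At most $n^k$ paths of length $k$ end at $i$, and their weights are orthogonal. Hence $\mathbb E\|S_k(Z)e_i\|^2\le1$, and the sum above has bounded expectation. Thus $t^{-K}\beta$ is bounded in probability. Since $t^K\le tn^{D\log t}$ and $t>1$ is arbitrary, $\beta\prec1$.

**Step 2. The effect of one row.** Let $c=\max_{k,i}|x_2Z^ke_i|$. Then $\mathbb E[c^2\mid Z]\le2(K+1)\beta^2/n$, so $c\prec n^{-1/2}$.

Expand $v_k=(Z+e_2x_2)^ke_1$. A term with $p\ge1$ factors $e_2x_2$ is a vector $Z^je_2$ multiplied by $p$ scalars, each of modulus at most $c$. There are $\binom kp$ such terms. Therefore
$$\begin{aligned}
\max_k\|v_k-v_k'\|&\le\beta\big((1+c)^K-1\big)\prec n^{-1/2},\\
\max_k|x_2(v_k-v_k')|&\le c\big((1+c)^K-1\big)\prec n^{-1}.
\end{aligned}\tag{5}$$

In particular $\max_k\|v_k\|\prec1$. Conditioning on $Y$ then gives $\max_k|x_1v_k|\prec n^{-1/2}$. In the expansion of $(Y+e_1x_1)^{K+1}$, the trace of a term with $p\ge1$ factors $e_1x_1$ is a product of $p$ numbers $x_1v_k$ with $k\le K$. Separating $p=0$, $p=1$ and $p\ge2$, we obtain
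$$\operatorname{Tr}X^{K+1}=\operatorname{Tr}Y^{K+1}+(K+1)\,x_1v_K+R,\qquad R\prec n^{-1}.\tag{6}$$

**Step 3. The linear term is not concentrated.** For deterministic $v\in\mathbb C^n$, define
$$\Phi(v)=\sup_{z\in\mathbb C}\mathbb E\big(1-n^{3/4}|x_1v-z|\big)_+\in[0,1].$$
This function is invariant under permutations of the coordinates, and $|\Phi(v)-\Phi(w)|\le n^{1/4}\|v-w\|$. Put $\phi=\Phi(v_K)$ and $\phi'=\Phi(v_K')$. By (5), $\phi-\phi'\to0$ in probability. We claim that
$$\mathbb E\phi\to0.\tag{7}$$

Let $s=e^{1/(20D)}>1$, so that $s^K=O(n^{1/20})$. Form the $n\times K$ matrices
$$V=(v_0,sv_1,\dots,s^{K-1}v_{K-1}),\qquad V'=(v'_0,sv'_1,\dots,s^{K-1}v'_{K-1}).$$
Both have first column $e_1$, so both have Frobenius norm at least $1$. Set
$$\xi=\frac{n\|x_2V\|^2}{\|V\|_F^2},\qquad\xi'=\frac{n\|x_2V'\|^2}{\|V'\|_F^2}.$$
Take $T$ from Fact A with $\sigma=1/s$. We estimate $\mathbb E[\phi\min(\xi,T)]$ in two ways.

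*From below, by independence.* By (5), both $\|V-V'\|_F$ and $\sqrt n\,\|x_2(V-V')\|$ tend to zero in probability. Since $\mathbb E\xi'=1$ and the denominators are at least $1$, it follows that $\xi-\xi'\to0$ in probability. Now $\phi'$ and $V'$ are functions of $Z$. Bounded convergence and Fact A, applied conditionally on $Z$, give
$$\mathbb E[\phi\min(\xi,T)]=\mathbb E[\phi'\min(\xi',T)]+o(1)\ge s^{-1}\,\mathbb E\phi-o(1).\tag{8}$$

*From above, by symmetry.* Let $V_l$ be row $l$ of $V$. Since $x_2v_k=v_{k+1}(2)$ and $v_0(2)=0$,
$$s^2\|x_2V\|^2=\|V_2\|^2+s^{2K}|v_K(2)|^2.$$
With $\theta=n^{-2/3}$, this implies
$$s^2\min(\xi,T)\le\frac{n\|V_2\|^2}{\|V\|_F^2}+ns^{2K}\theta^2+s^2T\,\mathbf 1_{|v_K(2)|>\theta}.\tag{9}$$
The middle term is $O(n^{1/10-1/3})=o(1)$.

Relabelling the indices $2,\dots,n$ preserves the law of $Y$. It permutes the rows of $V$ and the coordinates of $v_K$, and it leaves $\phi$ unchanged. Averaging over these indices gives
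$$\mathbb E\Big[\phi\,\frac{n\|V_2\|^2}{\|V\|_F^2}\Big]\le\frac n{n-1}\,\mathbb E\phi,\qquad
\mathbb E\big[\phi\,\mathbf 1_{|v_K(2)|>\theta}\big]\le\frac{\mathbb E[\phi N]}{n-1},$$
where $N$ is the number of coordinates of $v_K$ of modulus greater than $\theta$. Fact B with $h=n^{-1/4}$ gives
$$\phi N\le Cn^{5/12}\sqrt N\le Cn^{11/12}.$$
Multiplying (9) by $\phi$ and taking expectations, we conclude that
$$\mathbb E[\phi\min(\xi,T)]\le s^{-2}\,\mathbb E\phi+o(1).\tag{10}$$

Together, (8) and (10) give $(s^{-1}-s^{-2})\,\mathbb E\phi\le o(1)$. Since $s>1$ is fixed, (7) follows.

**Step 4. Conclusion.** Condition on $Y$ and take $z=-\operatorname{Tr}Y^{K+1}/(K+1)$ in the definition of $\Phi$. Since $K+1\ge2$,
$$\mathbb P\Big(\big|\operatorname{Tr}Y^{K+1}+(K+1)x_1v_K\big|\le n^{-3/4}\Big)\le2\,\mathbb E\phi\longrightarrow0.$$
By (6), with probability tending to one, $|\operatorname{Tr}X^{K+1}|\ge\frac12n^{-3/4}\ge1/n$. This proves Proposition 2, and hence the theorem. ∎
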